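\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sk}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[$\delta$-interactions on loops in $\R^3$]{A short proof of the isoperimetric inequality for Schr\"odinger operators with \boldmath{$\delta$}-interactions on loops in \boldmath{$\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 81Q10; Secondary 35P15, 47B25}
\keywords{Schr\"odinger operator, $\delta$-interaction, Krein formula, isoperimetric inequality}

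\begin{abstract}
Behrndt, Frank, K\"uhn, Lotoreichik, and Rohleder showed that, among loops of given length in $\R^3$, the circle uniquely maximizes the lowest eigenvalue of the Schr\"odinger operator with a $\delta$-interaction on the loop. We give a short self-contained proof of this theorem and of the underlying theorem on selfadjointness and the resolvent. The analysis of the eigenvalues of the Birman--Schwinger operator is replaced by one explicit trial function, a sum of two potentials at different energies. The argument also yields a remainder term.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted by a thin wire is often modeled by a Schr\"odinger operator with a $\delta$-interaction on a curve; see the review \cite{E08}. In three dimensions a curve has zero capacity, so the interaction has to be renormalized. This was done for a straight line in \cite{BL77} and for more general curves in \cite{EK02,P01,S95,T90}, among others.

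This paper concerns the operator $H_{\Sigma,\alpha}$ in $L^2(\R^3)$ associated with the formal expression
\[
 -\Delta-\frac1\alpha\,\delta(\cdot-\Sigma),
\]
where $\Sigma$ is a closed $C^2$-curve. Behrndt, Frank, K\"uhn, Lotoreichik, and Rohleder proved that this operator is selfadjoint and obeys a Krein type formula \cite[Theorem~3.1]{BFKLR}. They then solved a problem from \cite[Section~7.8]{E08} by showing that, for fixed length, the circle is the only maximizer of the principal eigenvalue \cite[Theorem~3.6]{BFKLR}. We reprove both theorems in full, from the definitions. The results of \cite{BFKLR} on singular values, on the number of eigenvalues, and on the scattering matrix are neither used nor reproved.

The proofs in \cite{BFKLR} go through the spectral theory of a Birman--Schwinger operator $B_\lambda$ in $L^2(\Sigma)$. For the circle $B_0$ is diagonalized explicitly. A general curve is compared with the circle by an estimate which is uniform in $\lambda$. It is then shown that $B_\lambda$ has compact resolvent and, by the min-max principle, that its eigenvalues are continuous and strictly increasing in $\lambda$. Finally, the top eigenvalue is followed until it crosses $\alpha$.

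We need none of these steps. We work with the single function $V_\lambda=B_\lambda1$, the renormalized potential of the uniformly charged loop, and prove that for $\lambda<0$
\begin{equation}\label{eq:crit}
\begin{aligned}
 \sup V_\lambda<\alpha\quad&\Longrightarrow\quad\min\sigma(H_{\Sigma,\alpha})>\lambda,\\
 \frac1L\int_\Sigma V_\lambda>\alpha\quad&\Longrightarrow\quad\min\sigma(H_{\Sigma,\alpha})<\lambda,
\end{aligned}
\end{equation}
where $L$ is the length of $\Sigma$. The first implication is read off from the resolvent formula. For the second we add to the potential of the uniform charge a potential at a lower energy, chosen so that the sum satisfies the boundary condition, and compute one inner product. For a circle $V_\lambda$ is constant, so \eqref{eq:crit} determines the bottom of the spectrum. For every other curve the mean of $V_\lambda$ exceeds this constant, and the isoperimetric inequality follows. No compactness property of any operator enters this argument.

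Several ingredients are known. The use of the constant density together with Jensen's inequality goes back to \cite{E05,EHL06} in the plane and is also the last step in \cite{BFKLR}. The chord inequality behind it is due to L\"uk\H{o} \cite{L66}, and we include the Fourier series proof from \cite{ACFGH,EHL06}. The subtraction of the arc length kernel appears in \cite{P01}, and symmetrized forms like \eqref{eq:form} appear in \cite{T90} and, for the circle, in \cite{BFKLR}. The derivation of the resolvent formula is the usual one; cf.\ \cite{BFKLR,P01}. That lower bounds for an extension correspond to bounds for a boundary operator is a classical principle \cite{B56,DM91}, and detecting spectrum by the sign of $\sk{(H-\mu)u,(H-\lambda)u}$ is the device of Temple and Kato \cite{K49}. Our contribution is the reduction to \eqref{eq:crit} and its direct proof by the trial function \eqref{eq:trial}.

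Section~\ref{sec:def} recalls the definition of the operator and Section~\ref{sec:main} states the results. Three lemmas on $B_\lambda$ and $V_\lambda$ are proved in Section~\ref{sec:B}, and the theorems in Section~\ref{sec:proofs}.

\section{Definition of the operator \boldmath{$H_{\Sigma,\alpha}$}}\label{sec:def}

We use the setting of \cite[Section~2]{BFKLR}. Let $\Sigma\subset\R^3$ be a closed regular $C^2$-curve without self-intersections, of length $L=2\pi R$, and let $\sigma:\R/L\Z\to\R^3$ parametrize it by arc length. Functions on $\Sigma$ are viewed as $L$-periodic functions of $s$. Unless indicated otherwise, integrals in $s$ run over one period and integrals in $t$ over $[-L/2,L/2]$. We put
\[
 r=r(s,t)=|\sigma(s+t)-\sigma(s)|,\qquad
 G_\lambda(\rho)=\frac{e^{-\kappa\rho}}{4\pi\rho},\qquad \lambda=-\kappa^2,\quad\kappa\geq0 .
\]

Let $H_0$ be the free Laplacian with domain $H^2(\R^3)$; recall that the functions in this space are continuous. For $\lambda<0$ the resolvent $(H_0-\lambda)^{-1}$ is the convolution with $G_\lambda(|\cdot|)\in L^2(\R^3)$. Hence
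\[
 (\gamma_\lambda h)(x)=\int G_\lambda(|x-\sigma(s)|)\,h(s)\,ds
\]
defines a Hilbert--Schmidt operator $\gamma_\lambda:L^2(\Sigma)\to L^2(\R^3)$, and
\begin{equation}\label{eq:gamma}
 (-\Delta-\lambda)\gamma_\lambda h=h\delta_\Sigma,\qquad
 \gamma_\lambda^*f=\big((H_0-\lambda)^{-1}f\big)\big|_\Sigma .
\end{equation}
The measure $h\delta_\Sigma$ is carried by a Lebesgue null set, so it lies in $L^2(\R^3)$ only if $h=0$. In particular, $\gamma_\lambda h\in H^2(\R^3)$ forces $h=0$.

For $\lambda\leq0$ and Lipschitz continuous $h$ let
\begin{equation}\label{eq:B}
 (B^\circ_\lambda h)(s)=\lim_{\delta\searrow0}\bigg[\int_{\delta<|t|<L/2}G_\lambda(r(s,t))\,h(s+t)\,dt+\frac{\ln\delta}{2\pi}\,h(s)\bigg].
\end{equation}
By Lemma~\ref{lem:B} below, $B_\lambda^\circ$ has a selfadjoint closure $B_\lambda$ in $L^2(\Sigma)$, whose domain $\cD$ is the same for all $\lambda$. For $\lambda<0$ let $\cF$ be the space of functions
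\[
 u=u_c+\gamma_\lambda h,\qquad u_c\in H^2(\R^3),\quad h\in\cD .
\]
This decomposition is unique. We call $h$ the \emph{charge} of $u$ and
\[
 u|_\Sigma:=u_c|_\Sigma+B_\lambda h
\]
its \emph{generalized trace}. By Lemma~\ref{lem:two}, the space $\cF$, the charge, and the trace do not depend on $\lambda$.

\begin{defn}
For $\alpha\in\R$ the operator $H=H_{\Sigma,\alpha}$ is given by
\[
 Hu=-\Delta u-h\delta_\Sigma,\qquad \dom H=\{u\in\cF: u|_\Sigma=\alpha h\},
\]
where $h$ is the charge of $u$.
\end{defn}

By \eqref{eq:gamma}, every $u=u_c+\gamma_\lambda h\in\cF$ satisfies
\begin{equation}\label{eq:action}
 -\Delta u-h\delta_\Sigma-\lambda u=(H_0-\lambda)u_c\in L^2(\R^3).
\end{equation}
So for $\alpha\neq0$ the distribution $-\Delta u-\alpha^{-1}u|_\Sigma\,\delta_\Sigma$ lies in $L^2(\R^3)$ exactly when $u|_\Sigma=\alpha h$. Thus $H$ is the operator $-\Delta_{\Sigma,\alpha}$ of \cite[Definition~2.3]{BFKLR}.

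\section{Main results}\label{sec:main}

The first statement is \cite[Theorem~3.1]{BFKLR}, with trace class in place of compactness in (iii).

\begin{thm}\label{thm:krein}
The operator $H=H_{\Sigma,\alpha}$ is selfadjoint and bounded from below, and it has the following properties.
\begin{enumerate}
\item[(i)] For $\lambda<0$, $\gamma_\lambda$ maps $\ker(\alpha-B_\lambda)$ isomorphically onto $\ker(H-\lambda)$. Thus $\lambda$ is an eigenvalue of $H$ if and only if $\alpha$ is an eigenvalue of $B_\lambda$.
\item[(ii)] The resolvent set $\rho(H)$ contains negative numbers. For each such number $\lambda$ one has $\alpha\in\rho(B_\lambda)$ and
\begin{equation}\label{eq:krein}
 (H-\lambda)^{-1}=(H_0-\lambda)^{-1}+\gamma_\lambda(\alpha-B_\lambda)^{-1}\gamma_\lambda^* .
\end{equation}
As $\alpha\to+\infty$, $H$ tends to $H_0$ in the norm resolvent sense.
\item[(iii)] For $z\in\rho(H)\cap\rho(H_0)$ the operator $(H-z)^{-1}-(H_0-z)^{-1}$ is of trace class, and $\sigma_{\rm ess}(H)=[0,\infty)$.
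\end{enumerate}
\end{thm}

Our tool for locating the bottom of the spectrum involves only the bounded real function $V_\lambda=B_\lambda1$ and its mean $\langle V_\lambda\rangle=\frac1L\int V_\lambda\,ds$.

\begin{thm}\label{thm:crit}
Let $\lambda<0$.
\begin{enumerate}
\item[(i)] If $\sup V_\lambda<\alpha$, then $\min\sigma(H)>\lambda$.
\item[(ii)] If $\langle V_\lambda\rangle>\alpha$, then $\min\sigma(H)<\lambda$.
\end{enumerate}
\end{thm}

From it we deduce the isoperimetric inequality \cite[Theorem~3.6]{BFKLR}.

\begin{thm}\label{thm:iso}
Let $\T$ be a circle of the same length $2\pi R$ as $\Sigma$ and let $\alpha<\frac{\ln(4R)}{2\pi}$. If $\Sigma$ is not a circle, then
\[
 \min\sigma(H_{\Sigma,\alpha})<\min\sigma(H_{\T,\alpha})<0 .
\]
\end{thm}

The proof also bounds the gap from below. Let $R_\Sigma$ be the radius of gyration of $\Sigma$, that is, $R_\Sigma^2=\frac1L\int|\sigma(s)-a_0|^2\,ds$, where $a_0$ is the centroid.

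\begin{cor}\label{cor:gap}
Under the assumptions of Theorem~\ref{thm:iso} write $\min\sigma(H_{\T,\alpha})=-\kappa_*^2$ with $\kappa_*>0$. Then $R_\Sigma<R$ and
\[
 \min\sigma(H_{\Sigma,\alpha})\leq-(\kappa_*+\varepsilon)^2,\qquad
 \varepsilon=\frac{(1+2\kappa_*R)\,e^{-2\kappa_*R}}{8R^3}\,\big(R^2-R_\Sigma^2\big).
\]
\end{cor}

\section{The operator \boldmath{$B_\lambda$} and the potential \boldmath{$V_\lambda$}}\label{sec:B}

\subsection{Basic properties}

\begin{lem}\label{lem:B}
For $\lambda\leq0$ the operator $B_\lambda^\circ$ is well defined and essentially selfadjoint, and the domain $\cD$ of its closure does not depend on $\lambda$. The function $V_\lambda$ is real and bounded, $B_\lambda\leq\sup V_\lambda$, and $\sup V_\lambda\to-\infty$ as $\lambda\to-\infty$.
\end{lem}

\begin{proof}
Taylor's formula gives $0\leq|t|-r\leq Ct^2$. Together with the injectivity of $\sigma$ this yields $r\geq c|t|$ for $|t|\leq L/2$, with some $c>0$. Therefore the kernel
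\[
 K_\lambda(s,t):=G_\lambda(r)-\frac1{4\pi|t|}=\frac{|t|-r}{4\pi r|t|}-\frac{1-e^{-\kappa r}}{4\pi r}
\]
is bounded. So for Lipschitz $h$ the limit \eqref{eq:B} exists, is bounded in $s$, and equals
\begin{equation}\label{eq:split}
 \int\frac{h(s+t)-h(s)}{4\pi|t|}\,dt+\frac{\ln(L/2)}{2\pi}\,h(s)+\int K_\lambda(s,t)\,h(s+t)\,dt .
\end{equation}
In particular, $V_\lambda$ is real and bounded. By \eqref{eq:B} we also have
\[
 (B^\circ_\lambda h)(s)=V_\lambda(s)h(s)+\int G_\lambda(r)\big(h(s+t)-h(s)\big)\,dt .
\]
The substitution $(s,t)\mapsto(s+t,-t)$ preserves $r$, and symmetrizing gives
\begin{equation}\label{eq:form}
 \sk{B^\circ_\lambda h,h}=\int V_\lambda|h|^2\,ds-\frac12\iint G_\lambda(r)\,|h(s+t)-h(s)|^2\,dt\,ds .
\end{equation}
Hence $B_\lambda^\circ$ is symmetric and bounded above by $\sup V_\lambda$.

The last term in \eqref{eq:split} defines a bounded symmetric operator. The first two terms therefore define a symmetric operator. It does not depend on $\lambda$, and it is essentially selfadjoint because the orthogonal basis $e^{ins/R}$, $n\in\Z$, consists of eigenvectors of it. This proves the claims about $B_\lambda$.

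Finally, \eqref{eq:split} shows that
\begin{equation}\label{eq:V}
 V_\lambda(s)=V_0(s)-\int\frac{1-e^{-\kappa r(s,t)}}{4\pi r(s,t)}\,dt .
\end{equation}
Since $(1-e^{-\kappa\rho})/\rho$ decreases in $\rho$ and $r\leq|t|$, the integral is at least $\int\frac{1-e^{-\kappa|t|}}{4\pi|t|}\,dt$. This tends to $+\infty$ as $\kappa\to\infty$, by monotone convergence.
\end{proof}

\begin{lem}\label{lem:two}
For $\lambda,\mu<0$ and $h\in\cD$ one has
\begin{equation}\label{eq:two}
 (B_\lambda-B_\mu)h=(\lambda-\mu)\gamma_\mu^*\gamma_\lambda h .
\end{equation}
The space $\cF$, the charge, and the generalized trace do not depend on $\lambda$.
\end{lem}

\begin{proof}
By \eqref{eq:gamma}, the function $v=\gamma_\lambda h-\gamma_\mu h$ equals $(\lambda-\mu)(H_0-\mu)^{-1}\gamma_\lambda h$. So $v\in H^2(\R^3)$ and $v|_\Sigma$ is the right side of \eqref{eq:two}. On the other hand, $G_\lambda-G_\mu$ extends to a bounded continuous function on $[0,\infty)$, so that
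\[
 v(\sigma(s))=\int(G_\lambda-G_\mu)(r(s,t))\,h(s+t)\,dt .
\]
By \eqref{eq:split} this is the left side of \eqref{eq:two}. The last claim follows from $u_c+\gamma_\lambda h=(u_c+v)+\gamma_\mu h$ and $v|_\Sigma+B_\mu h=B_\lambda h$.
\end{proof}

\subsection{Comparison with the circle}

For the circle $\T$ the chord length is $r_0(t)=2R\sin\frac{|t|}{2R}$, independently of $s$. Hence its potential is a constant, which we denote by $k_\lambda$ as in \cite{BFKLR}. Since
\[
 \int_{\delta<|t|<L/2}\frac{dt}{4\pi r_0(t)}=-\frac1{2\pi}\ln\tan\frac\delta{4R},
\]
we have $k_0=\frac{\ln(4R)}{2\pi}$. By \eqref{eq:V} and Lemma~\ref{lem:B}, the function $\lambda\mapsto k_\lambda$ is continuous and strictly increasing and maps $(-\infty,0)$ onto $(-\infty,k_0)$.

The next lemma is a special case of \cite[Theorem~1.2]{ACFGH}. We give the proof.

\begin{lem}\label{lem:chord}
If $\Sigma$ is not a circle, then $\langle V_\lambda\rangle>k_\lambda$ for all $\lambda<0$.
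\end{lem}

\begin{proof}
Expand $\sigma(s)=\sum_{n\in\Z}a_ne^{ins/R}$ with $a_n\in\C^3$. From $|\sigma'|=1$ we get $\sum n^2|a_n|^2=R^2$. Some $a_n$ with $|n|\geq2$ is nonzero. Otherwise $\sigma(s)=a_0+a\cos\frac sR+b\sin\frac sR$, and $|\sigma'|=1$ would force $a\perp b$ and $|a|=|b|=R$, so that $\Sigma$ would be a circle.

For $n\geq2$ and $\sin x\neq0$ we have $|\sin nx|<n|\sin x|$, because $\sin nx/\sin x=\sum_{j=0}^{n-1}e^{i(n-1-2j)x}$ and the summands are not all equal. Parseval's identity now gives, for $0<|t|\leq L/2$,
\begin{equation}\label{eq:chord}
 m(t):=\frac1L\int r(s,t)^2\,ds=4\sum_n|a_n|^2\sin^2\frac{nt}{2R}<4R^2\sin^2\frac t{2R}=r_0(t)^2 .
\end{equation}
The function $F(q)=G_\lambda(\sqrt q)$ is convex and strictly decreasing, since this is true of $\ln F(q)=-\kappa\sqrt q-\frac12\ln q-\ln4\pi$. Subtract the formulas \eqref{eq:split} with $h=1$ for $\Sigma$ and $\T$, and apply Jensen's inequality in $s$. This yields
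\begin{equation}\label{eq:jensen}
 \langle V_\lambda\rangle-k_\lambda=\frac1L\iint\big(F(r^2)-F(r_0^2)\big)\,ds\,dt\geq\int\big(F(m)-F(r_0^2)\big)\,dt>0 .
\end{equation}
The integrand of the double integral is bounded, so the order of integration is immaterial.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:krein} and Theorem~\ref{thm:crit}\,(i)}

Let $\lambda<0$ and $f\in L^2(\R^3)$. By \eqref{eq:gamma} and \eqref{eq:action}, a function $u=u_c+\gamma_\lambda h\in\cF$ lies in $\dom H$ and solves $(H-\lambda)u=f$ if and only if
\begin{equation}\label{eq:system}
 u_c=(H_0-\lambda)^{-1}f\qquad\text{and}\qquad(\alpha-B_\lambda)h=\gamma_\lambda^*f .
\end{equation}
If $\alpha\in\rho(B_\lambda)$, then \eqref{eq:system} has exactly one solution for every $f$, and $H-\lambda$ has the bounded selfadjoint inverse \eqref{eq:krein}. In that case $H$ is selfadjoint and $\lambda\in\rho(H)$. By Lemma~\ref{lem:B} this applies whenever $\sup V_\lambda<\alpha$, and so for all sufficiently negative $\lambda$. For these $\lambda$ both terms in \eqref{eq:krein} are nonnegative, whence $\min\sigma(H)>\lambda$. This proves selfadjointness, semiboundedness, and Theorem~\ref{thm:crit}\,(i). The rest of this subsection is not needed for the isoperimetric inequality.

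Taking $f=0$ in \eqref{eq:system} gives assertion (i) of Theorem~\ref{thm:krein}, since $\gamma_\lambda$ is bounded and injective and both kernels are closed.

Fix $\mu<0$ with $\sup V_\mu<\alpha$. If $\lambda\in\rho(H)$ is negative, then $\alpha-B_\lambda$ is injective by (i). By \eqref{eq:two} it differs from the boundedly invertible operator $\alpha-B_\mu$ by a compact operator. The Fredholm alternative gives $\alpha\in\rho(B_\lambda)$, and \eqref{eq:krein} follows.

The operator $W=\gamma_\mu(\alpha-B_\mu)^{-1}\gamma_\mu^*$ is of trace class because $\gamma_\mu$ is Hilbert--Schmidt. Moreover, $\|W\|\leq\|\gamma_\mu\|^2/(\alpha-\sup V_\mu)\to0$ as $\alpha\to+\infty$ with $\mu$ fixed. For $z\in\rho(H)\cap\rho(H_0)$, \eqref{eq:krein} and the resolvent identity give
\[
 (H-z)^{-1}-(H_0-z)^{-1}=\big(1+(z-\mu)(H-z)^{-1}\big)\,W\,\big(1+(z-\mu)(H_0-z)^{-1}\big).
\]
So this difference is of trace class, and for nonreal $z$ it tends to zero in norm as $\alpha\to+\infty$. Weyl's theorem on compact resolvent differences gives $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(H_0)=[0,\infty)$. \qed

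\subsection{Proof of Theorem~\ref{thm:crit}\,(ii)}

Put $w=V_\lambda-\alpha$, so that $\int w\,ds>0$. By Lemma~\ref{lem:B} we can choose $\mu<\lambda$ such that $Q=\alpha-B_\mu$ is positive and boundedly invertible. Our trial function is
\begin{equation}\label{eq:trial}
 u=\gamma_\lambda1+\gamma_\mu g,\qquad g=Q^{-1}w\in\cD .
\end{equation}
Its charge is $1+g$ and its trace is
\[
 V_\lambda+B_\mu g=(\alpha+w)+(\alpha g-w)=\alpha(1+g).
\]
Thus $u\in\dom H$, and $Hu=\lambda\gamma_\lambda1+\mu\gamma_\mu g$ by \eqref{eq:gamma}. Consequently
\[
 (H-\mu)u=(\lambda-\mu)\gamma_\lambda1,\qquad(H-\lambda)u=-(\lambda-\mu)\gamma_\mu g .
\]
By \eqref{eq:two} we have $(\lambda-\mu)\gamma_\mu^*\gamma_\lambda1=V_\lambda-B_\mu1=w+Q1$. Since $Qg=w$, we obtain
\begin{align*}
 \sk{(H-\mu)u,(H-\lambda)u}&=-(\lambda-\mu)\sk{w+Q1,g}\\
 &=-(\lambda-\mu)\Big(\sk{Qg,g}+\int w\,ds\Big)<0 .
\end{align*}
The left side equals $\|(H-\lambda)u\|^2+(\lambda-\mu)\sk{u,(H-\lambda)u}$. Hence $\sk{u,(H-\lambda)u}<0$, and therefore $\min\sigma(H)<\lambda$. \qed

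\subsection{Proof of Theorem~\ref{thm:iso} and Corollary~\ref{cor:gap}}

Since $\alpha<k_0$, there is a unique $\lambda_*<0$ with $k_{\lambda_*}=\alpha$. Apply Theorem~\ref{thm:crit} to $\T$, whose potential is the constant $k_\lambda$. It shows that $\min\sigma(H_{\T,\alpha})$ lies above every $\lambda<\lambda_*$ and below every $\lambda\in(\lambda_*,0)$, so it equals $\lambda_*$. For $\Sigma$, Lemma~\ref{lem:chord} gives $\langle V_{\lambda_*}\rangle>k_{\lambda_*}=\alpha$. By Theorem~\ref{thm:crit}\,(ii),
\[
 \min\sigma(H_{\Sigma,\alpha})<\lambda_*=\min\sigma(H_{\T,\alpha}),
\]
which proves Theorem~\ref{thm:iso}. \qed

For the corollary, note that $R_\Sigma^2=\sum_{n\neq0}|a_n|^2$. Integrating \eqref{eq:chord} therefore gives $\int(r_0^2-m)\,dt=2L(R^2-R_\Sigma^2)>0$. As $F$ is convex and decreasing and $m<r_0^2\leq4R^2$, we have
\[
 F(m)-F(r_0^2)\geq|F'(4R^2)|\,(r_0^2-m),\qquad|F'(4R^2)|=\frac{(1+2\kappa R)\,e^{-2\kappa R}}{64\pi R^3}.
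\]
Thus \eqref{eq:jensen} at $\lambda_*=-\kappa_*^2$ yields $\langle V_{\lambda_*}\rangle\geq\alpha+\frac L{4\pi}\varepsilon$. By \eqref{eq:V}, the derivative of $V_{-\kappa^2}(s)$ in $\kappa$ has modulus at most $\frac L{4\pi}$. Hence $\langle V_{-\kappa^2}\rangle>\alpha$ for $\kappa_*\leq\kappa<\kappa_*+\varepsilon$, and Theorem~\ref{thm:crit}\,(ii) gives $\min\sigma(H_{\Sigma,\alpha})<-\kappa^2$ for all these $\kappa$. \qed

\begin{thebibliography}{99}

\bibitem{ACFGH} A.~Abrams, J.~Cantarella, J.\,H.\,G.~Fu, M.~Ghomi, and R.~Howard, \textit{Circles minimize most knot energies}, Topology 42 (2003), 381--394; arXiv:math/0105138.

\bibitem{BFKLR} J.~Behrndt, R.\,L.~Frank, C.~K\"uhn, V.~Lotoreichik, and J.~Rohleder, \textit{Spectral theory for Schr\"odinger operators with $\delta$-interactions supported on curves in $\R^3$}, Ann.\ Henri Poincar\'e 18 (2017), 1305--1347; arXiv:1601.06433.

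\bibitem{B56} M.\,Sh.~Birman, \textit{On the theory of self-adjoint extensions of positive definite operators} (in Russian), Mat.\ Sb.\ 38 (1956), 431--450.

\bibitem{BL77} A.\,S.~Blagove\v{s}\v{c}enskii and K.\,K.~Lavrent'ev, \textit{A three-dimensional Laplace operator with a boundary condition on the real line} (in Russian), Vestn.\ Leningr.\ Univ., Mat.\ Mekh.\ Astron.\ 1 (1977), 9--15.

\bibitem{DM91} V.\,A.~Derkach and M.\,M.~Malamud, \textit{Generalized resolvents and the boundary value problems for Hermitian operators with gaps}, J.\ Funct.\ Anal.\ 95 (1991), 1--95.

\bibitem{E05} P.~Exner, \textit{An isoperimetric problem for leaky loops and related mean-chord inequalities}, J.\ Math.\ Phys.\ 46 (2005), 062105.

\bibitem{E08} P.~Exner, \textit{Leaky quantum graphs: a review}, Proc.\ Symp.\ Pure Math.\ 77 (2008), 523--564.

\bibitem{EHL06} P.~Exner, E.\,M.~Harrell, and M.~Loss, \textit{Inequalities for means of chords, with application to isoperimetric problems}, Lett.\ Math.\ Phys.\ 75 (2006), 225--233.

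\bibitem{EK02} P.~Exner and S.~Kondej, \textit{Curvature-induced bound states for a $\delta$ interaction supported by a curve in $\R^3$}, Ann.\ Henri Poincar\'e 3 (2002), 967--981.

\bibitem{K49} T.~Kato, \textit{On the upper and lower bounds of eigenvalues}, J.\ Phys.\ Soc.\ Japan 4 (1949), 334--339.

\bibitem{L66} G.~L\"uk\H{o}, \textit{On the mean length of the chords of a closed curve}, Israel J.\ Math.\ 4 (1966), 23--32.

\bibitem{P01} A.~Posilicano, \textit{A Krein-like formula for singular perturbations of self-adjoint operators and applications}, J.\ Funct.\ Anal.\ 183 (2001), 109--147.

\bibitem{S95} Yu.~Shondin, \textit{On the semiboundedness of delta-perturbations of the Laplacian on curves with angular points}, Theor.\ Math.\ Phys.\ 105 (1995), 1189--1200.

\bibitem{T90} A.~Teta, \textit{Quadratic forms for singular perturbations of the Laplacian}, Publ.\ Res.\ Inst.\ Math.\ Sci.\ 26 (1990), 803--817.

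\end{thebibliography}
\end{document}
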